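# Multi-channel Autobidding with Unreliable Channels: The Price of Non-convexity in Bandit Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advertiser who splits a budget across ad platforms must learn by trial and error. The usual guarantees for this task assume that conversions are concave in the levers she sets. Real autobidders are not optimal, so concavity holds only approximately, and we determine what this costs. Consider $d$ levers, $T$ periods and arbitrary bounded losses whose uniform distances from convex functions sum to $C$. We give an algorithm with regret $\tilde O(d^{3/2}\sqrt T+dC)$. It observes one noisy number per period and is not told $C$. If levers interact only within groups of size $r$, the regret is $\tilde O(d\sqrt{rT}+\sqrt{dr}\,C)$. The coefficient of $C$ is optimal up to logarithms for every $r$. For $M$ separate channels with only aggregate feedback, this gives the minimax rate $\tilde\Theta(M\sqrt T+\sqrt M\,C)$. The guarantees extend to unknown budget and return-on-investment (ROI) constraints, which answers a question of Deng et al. (2023). The algorithm is not computationally efficient.

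## 1. Introduction

Advertisers rarely bid in individual auctions. They give each platform, or *channel*, a few parameters such as a budget, and the channel's autobidder does the buying. Deng et al. (2023) showed that optimal autobidding makes conversions concave in these budgets. They used this structure to learn a budget profile with regret of order $T^{2/3}$.

The advertiser cannot check that premise. An autobidder may be recalibrating, may misjudge the market, or may handle some budget levels worse than others. Its response is then not concave, and the error does not average out. Deng et al. (2023, Section 7.2) proposed to model this as adversarial corruption and left the analysis open. The same gap exists in bandit convex optimization at large, where we know of no general regret bound of the form $\sqrt T+C$. This paper addresses the following question.

> *How much must a learner pay for each unit by which her losses fail to be convex, and can she pay only that much without knowing how large the failure is?*

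### 1.1 Main contributions

**1. Optimal robustness without knowing the corruption.** Theorem 4.6 gives regret $\tilde O(d^{3/2}\sqrt T+dC)$ on every convex body, with high probability and against an adaptive adversary. The first term matches the best known bound for exactly convex adversarial losses.

**2. The price of non-convexity for every degree of interaction.** When levers interact in groups of size $r$, one unit of corruption costs $\tilde\Theta(\sqrt{dr})$ (Theorems 3.1 and 4.6). Separable convex losses are thus no more fragile than linear ones. General convex losses are more fragile by a factor $\sqrt d$.

**3. A stability lemma for Gaussian exploration.** The proof rests on one geometric fact (Lemma 4.1). Fit a Gaussian to a convex function by trading its expected value against entropy. This Gaussian is then nearly optimal for *every* convex function that is close to the first one on it.

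**4. Unknown constraints.** Section 5 extends the bound to any number of unknown convex constraints, with logarithmic dependence on their number. Budget and ROI constraints can be met exactly when a safe profile is known.

### 1.2 Related works

**Bandit convex optimization.** Lattimore (2020) proved regret $\tilde O(d^{5/2}\sqrt T)$ by an information-theoretic argument. Bakhtiari et al. (2026) recently obtained $\tilde O(d^{3/2}\sqrt T)$ in polynomial time, and Rajaraman and Han (2026) proved a lower bound of $\Omega(d^{4/3}\sqrt T)$. These upper bounds assume exact convexity.

**Corruption and misspecification.** Our corruption measure is that of Lykouris et al. (2018). For linear losses its price is $\sqrt d$ (Lattimore et al. 2020, Foster et al. 2020, Liu et al. 2024). The closest work for convex losses is Cheng et al. (2026). For smooth losses and known $C$ they obtain a bound of order $(1+\sqrt C)\,T^{2/3}$, dimension factors aside. Their adversary may choose the perturbation after seeing the action, whereas ours commits first.

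For offline minimization of one function, Belloni et al. (2015) tolerate non-convexity of order $\varepsilon/d$, with $\tilde O(d^{7.5}/\varepsilon^2)$ queries in the noisy case. Risteski and Li (2016) showed that this tolerance is essentially the best possible with polynomially many queries. Our lower bound uses their idea of hiding a function behind a common mask.

**Techniques.** Our algorithm is exploration by optimization (Lattimore and György 2021), in the exponential-moment form of Foster et al. (2022). Gaussian smoothing and inequality (4) below are familiar from online Newton methods (Lattimore and György 2023, Bakhtiari et al. 2026). Foster et al. (2020) used a log-determinant penalty to explore linear rewards, and Lykouris et al. (2018) used geometrically weighted layers against unknown corruption. Section 5 is a standard primal-dual reduction (see Castiglioni et al. 2022). The new ingredients are Lemma 4.1 and the two mixtures built from it.

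## 2. Preliminaries

**Levers and nominal losses.** The decision set is $K=K_1\times\dots\times K_B\subset\mathbb R^d$, where $K_b$ is a convex body of dimension $n_b\le r\le d$. Each block is a group of levers that may interact. Let $\mathcal F$ be the class of functions
$$f(x)=\sum_{b\le B}f_b(x_b),\qquad f_b\text{ convex on }K_b,\qquad f(K)\subset[0,1].$$
A single block with $r=d$ gives general bandit convex optimization. The budget problem of Deng et al. has $r=1$ and $d=M$.

**Corrupted bandit feedback.** In each period $t\le T$:

1. Knowing the past, the environment fixes a *nominal* loss $f_t\in\mathcal F$ and an *actual* loss $\ell_t:K\to[0,1]$. The actual loss is arbitrary.
2. The advertiser draws $X_t\in K$.
3. She observes one number $Y_t\in[0,1]$ with conditional mean $\ell_t(X_t)$.

Define
$$z_t=\sup_{K}|\ell_t-f_t|,\qquad C_t=\sum_{s\le t}z_s,\qquad \mathrm{Reg}_t=\sup_{x\in K}\sum_{s\le t}\big(f_s(X_s)-f_s(x)\big),$$
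and let $C=C_T$. Regret measured with the actual losses differs from $\mathrm{Reg}_T$ by at most $2C$. Given any loss sequence, one may take $f_t$ to be a closest member of $\mathcal F$. So $C$ measures the total non-convexity.

**Notation and organization.** Assume $T\ge2$, and put $L=\lceil\log_2(2dT)\rceil$ and $N=2^L$. The symbol $\lesssim$ hides absolute constants. Section 3 gives the lower bound, Section 4 the algorithm, and Section 5 the constrained problem. All proofs are in the appendices.

## 3. On the price of unreliable channels

The following lower bound holds even if $C$ is known, feedback is noiseless, and the losses never change.

**Theorem 3.1 (Corruption is amplified by $\sqrt{dr}$).** *Fix $1\le r\le d$, $T\ge2$ and $C\ge0$. There is a set $K$ with blocks of dimension at most $r$ such that, for every algorithm, some fixed pair $(f,\ell)$ with $f\in\mathcal F$ and $\sup|\ell-f|\le C/T$ gives*
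$$\mathbb E\,\mathrm{Reg}_T\gtrsim\min\{T,\ \sqrt{dr}\,C/L^{3/2}\}.$$
*For $r=d$, the factor $L^{3/2}$ can be replaced by $L$. With Bernoulli feedback and $C=0$, linear losses on the cube force $\mathbb E\,\mathrm{Reg}_T\gtrsim\min\{T,d\sqrt T\}$.*

The last statement is classical (see Lattimore and Szepesvári 2020, Chapter 24). The main instance has a simple reading. A conversion requires exposure on each of a few hidden, complementary channels. A budget spread without knowing them earns a fraction $\tilde O(1/d)$ of the optimum, so a corruption of that size erases all evidence about them.

## 4. Optimization algorithm under corrupted bandit feedback

### 4.1 Optimize levers with LADDER-EXO

By John's theorem we may assume that $K_b$ contains the unit ball and lies in the ball of radius $n_b$. Let $K_b'=(1-1/T)K_b$, and let $U_b\subset K_b'$ be an $N^{-10}$-net of size at most $(3n_bN^{10})^{n_b}$. Put $K'=\prod_bK'_b$ and $U=\prod_bU_b$, so that $\log|U|\lesssim dL$. In this section and Appendix B, $\min g$ and $\min g_b$ denote minima over $K'$ and $K_b'$.

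We may assume $r\le T$, since otherwise our bound is trivial. With $c$ the absolute constant of Proposition 4.4, set
$$\tau=\sqrt{r/T},\qquad \eta=\frac{\tau}{2crL},\qquad \beta=2c\sqrt{drL},\qquad \Delta=(c+3)\,dL^2\tau .$$

**Algorithm 1 (LADDER-EXO).** Let $q_1$ be uniform on $U$. For $t=1,\dots,T$:

1. **Plan.** Choose a distribution $\pi_t$ on $U$ and a table $\Psi_t:U\times U\times\{0,1\}\to\mathbb R$. Writing
$$W_t(u;x,y)=\sum_{v\in U}q_t(v)\,e^{\Psi_t(v;x,y)-\Psi_t(u;x,y)},$$
the choice must satisfy, for all $f\in\mathcal F$, $\ell:U\to[0,1]$ and $u\in U$,
$$\mathbb E_{x\sim\pi_t}\Big[f(x)-f(u)+\frac{\mathbb E_{y\sim\mathrm{Ber}(\ell(x))}W_t(u;x,y)-1}{\eta}\Big]\le\Delta+\beta\max_U|\ell-f|.\tag{1}$$
2. **Play.** Draw $X_t\sim\pi_t$, observe $Y_t$, and draw $y_t\sim\mathrm{Ber}(Y_t)$.
3. **Update.** Set $q_{t+1}(v)\propto q_t(v)\,e^{\Psi_t(v;X_t,y_t)}$.

Condition (1) says that any regret against $u$ is repaid by growth in the weight of $u$, apart from a fixed allowance and a charge proportional to the corruption. The algorithm never estimates $C$.

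### 4.2 Analyzing the LADDER-EXO algorithm

The task is to show that (1) can be met. We begin with exploration of one block. Below, $Z$ is a standard Gaussian vector.

**Lemma 4.1 (Stability of the best Gaussian).** *Let $h,g:\mathbb R^n\to\mathbb R$ be convex and Lipschitz, and let $\theta>0$. Suppose that $(\mu,A)$ minimizes*
$$\mathbb E\,h(\mu+AZ)-\theta\log|\det A|$$
*over vectors $\mu$ and invertible matrices $A$. Put $X=\mu+AZ$, and let $\Gamma\ge1$ satisfy $\Gamma^2\ge2\log(\mathrm{Lip}(h)\|A\|/\theta)$. Then $\mathbb E\,h(X)\le\inf h+n\theta$. Moreover,*
$$\mathrm{Var}\big(g(X)-h(X)\big)\le\Big(\frac{\theta}{12\Gamma}\Big)^2\quad\Longrightarrow\quad\mathbb E\,g(X)\le\inf g+4n\theta .$$

We call $\theta$ the *temperature*. The lemma makes no assumption on where $g$ is minimized. The fit gives the smoothed $h$ curvature exactly $\theta$ in every direction. A small discrepancy cannot remove this curvature, so the smoothed $g$ is already increasing a short distance from the center, in every direction.

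**Lemma 4.2 (Stability on the net).** *Call a convex function on $K_b$ with oscillation at most $1$ a block function. For each block function $h_b$ and each $\theta\in[1/T,N^2]$ there is a distribution $\nu$ on $U_b$ with $\mathbb E_\nu h_b\le\min h_b+2n_b\theta$. Moreover, every block function $g_b$ satisfies*
$$\mathrm{Var}_\nu(g_b-h_b)\le\frac{\theta^2}{120^2L}\quad\Longrightarrow\quad\mathbb E_\nu g_b\le\min g_b+5n_b\theta .$$

One temperature is not enough, since the loss may be badly wrong in a few blocks and slightly wrong in many. We therefore let each block independently draw its temperature from a geometric *ladder*, with probability inversely proportional to the temperature.

**Proposition 4.3 (Independent ladders).** *There is an absolute constant $c_1$ with the following property. For $h\in\mathcal F$ and $\tau\in[1/T,N]$ there is a distribution $\pi$ on $U$ with $\mathbb E_\pi h\le\min h+2dL\tau$ such that, for all $g\in\mathcal F$,*
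$$\min h-\min g\le7d\tau+\frac{c_1rL}{\tau}\,\mathbb E_\pi(g-h)^2 .$$

Corruption would enter this bound quadratically, with the large coefficient $rL/\tau$. To avoid that, we add a second ladder shared by all blocks. Whatever the corruption level is, one rung is warm enough for the signal to exceed it, and the analysis uses that rung.

**Proposition 4.4 (A shared ladder absorbs corruption).** *There is an absolute constant $c$ with the following property. For $h\in\mathcal F$ and $\tau\in[1/T,1]$ there is a distribution $\pi$ on $U$ with $\mathbb E_\pi h\le\min h+2dL^2\tau$ such that, for all $g\in\mathcal F$ and all $\varphi:U\to\mathbb R$,*
$$\min h-\min g\le c\Big(d\tau+\frac{rL}{\tau}\,\mathbb E_\pi\varphi^2+\sqrt{drL}\,\max_U|g-h-\varphi|\Big).$$

Here $\varphi$ stands for the discrepancy that the advertiser can observe. A minimax argument turns this into a solution of (1).

**Lemma 4.5 (The planning step is feasible).** *For every $q_t$ with full support, some pair $(\pi_t,\Psi_t)$ satisfies (1).*

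**Theorem 4.6 (Main regret bound).** *For every environment and every $\delta\in(0,1)$, with probability at least $1-\delta$, Algorithm 1 satisfies, for all $t\le T$,*
$$\mathrm{Reg}_t\lesssim L\sqrt{rT}\,\big(dL+\log(2/\delta)\big)+\sqrt{drL}\;C_t .$$

With Theorem 3.1, this identifies the coefficient of $C$ up to logarithms for every $r$. For bounded $r$ it identifies the whole minimax regret as $\tilde\Theta(\min\{T,\ d\sqrt T+\sqrt d\,C\})$.

**Remark 4.1.** Averaging Proposition 4.3 over a prior with mean $h$ and optimizing $\tau$ bounds the information ratio by $\tilde O(dr)$. For $r=d$ this improves the bound $\tilde O(d^4)$ of Lattimore (2020) to $\tilde O(d^2)$. Bakhtiari et al. (2025) showed that this order cannot be improved.

## 5. Generalizing to unknown budget and ROI constraints

Fix an unknown objective $f\in\mathcal F$ and unknown constraint functions $c_1,\dots,c_m\in2\mathcal F-1$. (In this section and Appendix C, $c_i$ denotes a constraint.) Let
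$$\mathrm{OPT}=\inf\{f(x):c_i(x)\le0\text{ for all }i\}.$$
In period $t$ the advertiser observes $Y_t\in[0,1]$ and $Y_{t,i}\in[-1,1]$. Their conditional means are the values at $X_t$ of arbitrary functions fixed before $X_t$ is drawn. Let $z_t$ be the largest uniform distance between one of these functions and its nominal counterpart, and again put $C_t=\sum_{s\le t}z_s$.

**Assumption 5.1 (Strict feasibility).** Some point of $K$, possibly unknown, satisfies $c_i\le-\kappa$ for all $i$, where $\kappa\in(0,1]$ is known.

Put $c_0=Y_{t,0}=0$. For $i=0,\dots,m$, let $p_{t,i}$ be probabilities proportional to $\exp(\alpha\sum_{s<t}Y_{s,i})$, where $\alpha=\sqrt{\log(m+1)/T}$. Run Algorithm 1 with the feedback
$$\tfrac15\Big(\kappa Y_t+2\sum_ip_{t,i}Y_{t,i}+2\Big).$$

**Theorem 5.1 (Unknown constraints).** *Let*
$$R_t=L\sqrt{rT}\,\big(dL+\log(2m/\delta)\big)+\sqrt{drL}\,C_t .$$
*Under Assumption 5.1, with probability at least $1-\delta$, for all $t\le T$ and all $i$,*
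$$\sum_{s\le t}\big(f(X_s)-\mathrm{OPT}\big)\lesssim R_t/\kappa,\qquad\sum_{s\le t}c_i(X_s)\lesssim R_t,\qquad\sum_{s\le t}Y_{s,i}\lesssim R_t .$$

By convexity, the average profile is $\varepsilon$-optimal and $\varepsilon$-feasible after $\tilde O(d^2r/(\kappa\varepsilon)^2)$ one-point queries. This holds even if every answer has a bias of order $\kappa\varepsilon/\sqrt{drL}$.

**Corollary 5.2 (Exact constraint satisfaction).** *Suppose also that playing a known profile $x^\circ$ always yields $Y_{t,i}\le-\kappa$ for $i=1,\dots,m$. A stopping rule then guarantees $\sum_{t\le T}Y_{t,i}\le0$ surely for all $i$. With probability at least $1-\delta$, the regret remains $O(R_T/\kappa)$.*

In the model of Deng et al., $K=[0,\rho]^M$. Expected conversion is a sum of concave functions (their Lemma 4.3), and spend equals budget (their Assumption 4.1). After rescaling, the negated conversion, the budget constraint and the ROI constraint fit this section with $r=1$. Against the best budget profile we obtain regret
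$$\tilde O\big((M\sqrt T+\sqrt M\,C)/\kappa\big)$$
for arbitrary non-optimal autobidders. The algorithm needs only total conversions and total spend.

## 6. Additional discussions

### 6.1 Per-channel reports

Suppose each of $M$ separate channels reports its own loss in $[0,1/M]$, with corruption $C^{(j)}$. Running one copy of Algorithm 1 on each rescaled channel and adding the bounds gives regret $\tilde O(\sqrt T+\sum_jC^{(j)})$. By Theorem 3.1, losing this attribution can cost a factor $M$ in the first term.

### 6.2 What remains open

The result has three limitations.

- The $\sqrt T$ term is shown to be tight only for bounded $r$. For $r=d$, the lower bound of Rajaraman and Han (2026) is smaller by $d^{1/6}$.
- The planning step works on a net of size $(dT)^{O(d)}$, so it does not give a polynomial-time algorithm.
- We do not treat adversaries who corrupt after seeing the action. Against them, an additive bound for unknown $C$ is impossible already for linear losses (Bogunovic et al. 2021).

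# Appendices

## A. Proofs for Section 3

### A.1 Proof of Theorem 3.1

**Masking.** Suppose that $V$ is a random function with $1-V\in\mathcal F$ and $\max V=1$. Suppose also that, for every $x$,
$$\mathbb EV(x)\le\tfrac12,\qquad\mathbb P\big(|V(x)-\mathbb EV(x)|>\zeta\big)\le\frac1{4T}.\tag{2}$$
Put $a=\min\{1,C/(\zeta T)\}$ and $f=1-aV$. Let $\ell(x)=1-a\,\mathbb EV(x)$ wherever $|V(x)-\mathbb EV(x)|\le\zeta$, and let $\ell(x)=f(x)$ elsewhere. Then $\sup|\ell-f|\le C/T$.

Run the algorithm, with the same internal randomness, on the deterministic feedback $1-a\,\mathbb EV$. Its actions $X_t'$ are independent of $V$. By (2), this run agrees with the real one with probability at least $3/4$. Hence
$$\mathbb E\sum_tV(X_t)\le\mathbb E\sum_tV(X_t')+T/4\le3T/4 .$$
The expected regret is therefore at least $aT/4$ for some realization of $V$. It remains to construct $V$ with small $\zeta$. Let $k=L+2$.

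**Case $r\ge16k$.** Take $B'=\lfloor d/r\rfloor$ copies of the simplex $\{x\in\mathbb R^r_+:\sum_ix_i\le1\}$, and let any remaining coordinates be irrelevant intervals. Choose independent uniform $k$-subsets $S_b\subset[r]$ and set
$$V_b(x_b)=k\min_{i\in S_b}x_{b,i},\qquad V=\frac1{B'}\sum_bV_b .$$
Each $V_b$ is concave with range $[0,1]$.

For fixed $x_b$, fewer than $r/2$ coordinates exceed $2/r$. So $\mathbb P(V_b>2k/r)\le2^{-k}\le1/(8dT)$, and in particular $\mathbb EV\le1/2$. Truncate each $V_b$ at $2k/r$. This changes $V(x)$ with probability at most $1/(8T)$ and changes its mean by at most $2^{-k}$. Hoeffding's inequality for the truncated variables gives (2) with
$$\zeta=\frac{2k}r\min\Big\{1,\sqrt{\log(16T)/B'}\Big\}+2^{-k}.$$
This is $O(L^{3/2}/\sqrt{dr})$ in general, and $O(L/d)$ when $r=d$.

**Case $r<16k$.** Take $K=[0,1]^d$. Let $V$ be the average of $d$ terms, the $i$th being $x_i$ or $1-x_i$ according to an independent fair coin. Hoeffding's inequality gives (2) with $\zeta=\sqrt{\log(8T)/(2d)}\lesssim L/\sqrt{dr}$.

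**The uncorrupted bound.** On the cube, let $f=\frac12+\epsilon\sum_i\sigma_i(x_i-\frac12)$ with uniform random signs $\sigma_i$ and $\epsilon=\min\{1/(2d),1/(8\sqrt T)\}$. All means lie in $[1/4,3/4]$. Flipping one sign changes the law of the transcript by at most $6\epsilon^2T$ in relative entropy, and so by at most $1/4$ in total variation. Each coordinate therefore contributes at least $3\epsilon T/8$ to the expected regret. ∎

## B. Proofs for Section 4

### B.1 Proof of Lemma 4.1

Change coordinates so that $\mu=0$ and $A=I$. Then $h$ has Lipschitz constant $\Lambda\le\theta e^{\Gamma^2/2}$. Write $\bar h(w)=\mathbb E\,h(w+Z)$ and $\bar g(w)=\mathbb E\,g(w+Z)$. The optimality conditions and Gaussian integration by parts give
$$\nabla\bar h(0)=0,\qquad\nabla^2\bar h(0)=\mathbb E[\nabla h(Z)Z^\top]=\theta I.\tag{3}$$
Averaging the tangent inequality for $g$ at the point $p+Z$ gives, for all $p$ and $w$,
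$$g(w)\ge\bar g(p)+\langle\nabla\bar g(p),w-p\rangle-\operatorname{tr}\nabla^2\bar g(p).\tag{4}$$
Applying (4) to $h$ with $p=0$ proves the first claim.

**Step 1: curvature persists near the center.** Fix a unit vector $v$. Let $F(a)$ denote either $v^\top\nabla^2\bar h(av)\,v$ or $\frac1n\operatorname{tr}\nabla^2\bar h(av)$. By (3), $F(0)=\theta$. Since $\nabla^2\bar h(p)=\mathbb E[\nabla h(p+Z)Z^\top]$, we have $F\le\Lambda$ everywhere.

Because $h$ is convex, its second derivative along $v$ and its Laplacian are nonnegative measures. Thus $e^{a^2/2}F(a)$ is the Laplace transform of a nonnegative measure, and
$$\psi(a)=\log\big(e^{a^2/2}F(a)/\theta\big)$$
is convex. We have $\psi(0)=0$ and $\psi(\pm\Gamma)\le\Gamma^2$, so $|\psi(a)|\le a\Gamma$ on $[0,\Gamma]$. Consequently $e^{-3/2}\theta\le F(a)\le e\theta$ for $0\le a\le1/\Gamma$. Together with (3), this gives
$$\langle\nabla\bar h(v/\Gamma),v\rangle\ge\frac{e^{-3/2}\theta}\Gamma,\qquad\operatorname{tr}\nabla^2\bar h(av)\le en\theta\quad(0\le a\le1/\Gamma).\tag{5}$$

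**Step 2: $g$ inherits these bounds.** Let $D=g-h$ and $\sigma^2=\mathrm{Var}\,D(Z)$, and take $0\le a\le1$. Suppose that $P$ is a polynomial with $\mathbb EP(Z)=0$. Subtract $\mathbb ED(Z)$ from $D$, change variables, and apply Cauchy–Schwarz. This gives
$$|\mathbb E[D(av+Z)P(Z)]|\le\sigma\,e^{a^2/2}\big(\mathbb E\,P(Z+av)^2\big)^{1/2}.$$
Take $P(z)=\langle z,v\rangle$ and $P(z)=|z|^2-n$. The second moments on the right are $1+a^2$ and $2n+4a^2+a^4$. Hence
$$|\langle\nabla(\bar g-\bar h)(av),v\rangle|\le2.4\,\sigma,\qquad|\operatorname{tr}\nabla^2(\bar g-\bar h)(av)|\le4.4\sqrt n\,\sigma.\tag{6}$$
Now assume $\sigma\le\theta/(12\Gamma)$. Since $2.4/12<e^{-3/2}$, inequalities (5) and (6) give $\langle\nabla\bar g(v/\Gamma),v\rangle\ge0$.

**Step 3: conclusion.** Write any $w$ as $sv$ with $s\ge0$ and $|v|=1$. Apply (4) at $p=av$, where $a=\min\{s,1/\Gamma\}$. The inner product in (4) is zero if $s\le1/\Gamma$, and is nonnegative otherwise by Step 2. By convexity of $\bar g$, (3) and (6), we also have $\bar g(av)\ge\bar g(0)-2.4\sigma$. Therefore
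$$\bar g(0)-g(w)\le2.4\sigma+en\theta+4.4\sqrt n\,\sigma\le4n\theta.\qquad∎$$

### B.2 Proof of Lemma 4.2

Drop the subscript $b$ from functions and write $n=n_b$. Every point of $K_b'$ has a ball of radius $1/T$ around it inside $K_b$. Block functions are therefore $T$-Lipschitz on $K_b'$. With $\Lambda=N^{10}$, define
$$\hat g(x)=\min_{y\in K_b'}\{g(y)+\Lambda|x-y|\}.$$
This function is convex and $\Lambda$-Lipschitz on $\mathbb R^n$, and $\inf\hat g=\min g$.

Let $x'$ be the projection of $x$ onto $K_b'$, and let $\rho(x)=|x-x'|$. For $y\in K_b'$ we have $|x-y|^2\ge\rho(x)^2+|y-x'|^2$. By Cauchy–Schwarz,
$$g(x')+\sqrt{\Lambda^2-T^2}\,\rho(x)\le\hat g(x)\le g(x')+\Lambda\rho(x).\tag{7}$$

By (7), $\hat h$ grows linearly, so the minimizer in Lemma 4.1 exists for $\hat h$. Let $X$ be the resulting Gaussian vector. The first claim of that lemma and (7) give $\mathbb E\rho(X)\le2n\theta/\Lambda\le1$, so $\mathbb E|X|\le2n$. It follows that $|\mu|\le2n$ and $\|A\|\le6n$, and then
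$$\mathbb E\rho(X)^2\le\mathbb E|X|^2\le40n^3\le N^3 .$$
Since $6nT\Lambda\le N^{12}$, we may take $\Gamma=5\sqrt L$.

Let $\tilde X$ be the point of $U_b$ nearest to the projection of $X$, and let $\nu$ be its law. By (7), every block function $g$ satisfies
$$g(\tilde X)\le\hat g(X)+TN^{-10}\le\hat g(X)+\theta .$$
Taking $g=h$ proves the first claim. Also by (7),
$$\big|(\hat g-\hat h)(X)-(g-h)(\tilde X)\big|\le2TN^{-10}+T^2\rho(X)/\Lambda .$$
The right side has $L^2$ norm at most $N^{-6}\le\theta/(24\Gamma)$. The hypothesis says that $(g-h)(\tilde X)$ has standard deviation at most $\theta/(24\Gamma)$. So Lemma 4.1 applies to $\hat g$, and $\mathbb E_\nu g\le\min g+4n\theta+\theta$. ∎

### B.3 Proof of Proposition 4.3

Let $w_j=2^{-j-1}$ for $1\le j\le L$, and let $w_0=1-\sum_{j\ge1}w_j$. Then $w_j\ge2^{-j-1}$ for all $j$, and $\sum_jw_j2^j\le L$.

The components of members of $\mathcal F$ are block functions. Let $\nu_{b,j}$ be the distribution of Lemma 4.2 for $h_b$ at temperature $\theta_j=2^j\tau$. Put $\pi_b=\sum_jw_j\nu_{b,j}$ and $\pi=\bigotimes_b\pi_b$. The bound on $\mathbb E_\pi h$ follows at once.

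Fix $g\in\mathcal F$ and put $c_0=120^2$. Let $m_b$ and $s_b^2$ be the mean and variance of $g_b-h_b$ under $\pi_b$. We claim that
$$\min h_b+m_b-\min g_b\le6n_b\big(\tau+4c_0Ls_b^2/\tau\big).\tag{8}$$

The left side is at most the oscillation of $g_b$, which is at most $1$. If $2c_0Ls_b^2/\tau>\theta_L$, then (8) holds because $\theta_L\ge1$.

Otherwise, let $j$ be the smallest index with $\theta_j\ge2c_0Ls_b^2/\tau$. Then
$$\mathbb E_{\nu_{b,j}}(g_b-h_b-m_b)^2\le2^{j+1}s_b^2\le\frac{\theta_j^2}{c_0L}.$$
So Lemma 4.2 applies, and the mean of $g_b-h_b$ under $\nu_{b,j}$ is within $\theta_j$ of $m_b$. Hence
$$\min g_b\ge\mathbb E_{\nu_{b,j}}g_b-5n_b\theta_j\ge\min h_b+m_b-6n_b\theta_j .$$
Minimality of $j$ gives $\theta_j\le\tau+4c_0Ls_b^2/\tau$, which proves (8).

Now sum (8) over $b$. By independence, $\sum_bs_b^2=\mathrm{Var}_\pi(g-h)$. The mean $m=\sum_bm_b=\mathbb E_\pi(g-h)$ satisfies $-m\le\tau+m^2/\tau$. The proposition follows with $c_1=24c_0$. ∎

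### B.4 Proof of Proposition 4.4

For $0\le i\le L$, let $\pi^{(i)}$ be the distribution of Proposition 4.3 with parameter $\tau_i=2^i\tau$. Put $\pi=\sum_iw_i\pi^{(i)}$. Then $\mathbb E_\pi h\le\min h+2dL^2\tau$.

Let $z=\max_U|g-h-\varphi|$ and $z^*=z\sqrt{rL/d}$, so that $dz^*=\sqrt{drL}\,z$. If $z^*>\tau_L$, then $dz^*\ge1$ and the claim is trivial.

Otherwise, take the smallest $i$ with $\tau_i\ge z^*$, so that $\tau_i\le\tau+2z^*$. We have
$$\mathbb E_{\pi^{(i)}}(g-h)^2\le2^{i+2}\,\mathbb E_\pi\varphi^2+2z^2,\qquad rLz^2/\tau_i\le dz^* .$$
Proposition 4.3 for $\pi^{(i)}$ now gives
$$\min h-\min g\le7d\tau+(14+2c_1)\,dz^*+\frac{4c_1rL}\tau\,\mathbb E_\pi\varphi^2 .$$
Take $c=4c_1$. ∎

### B.5 Proof of Lemma 4.5

Write $q=q_t$ and $\epsilon=\eta d\tau$. Consider the following zero-sum game.

- The learner picks $x\in U$ and a table $\psi:U\times\{0,1\}\to[-b,b]$. The constant $b$ is large and depends only on $q$ and $\epsilon$.
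- The adversary picks a triple $(f,\ell,u)$.
- The learner pays the bracket in (1), with $\psi$ in place of $\Psi_t(\cdot\,;x,\cdot)$, minus $\beta\max_U|\ell-f|$.

The learner's pure strategies form a compact set, and the payoff is continuous on it. By the minimax theorem (Fan 1953), the value of her best mixed strategy equals the supremum, over finitely supported priors, of her best expected payoff against the prior. The payoff is convex in $\psi$, so a mixed strategy may be replaced by one that uses, for each $x$, the conditional mean of $\psi$. It therefore suffices to achieve expected payoff at most $\Delta$ against each finitely supported prior.

Fix such a prior, and let $p$ be the law of $u$. Let $g_u$, $\ell_u$ and $z_u$ be the conditional means given $u$ of $f$, $\ell$ and $\max_U|\ell-f|$. Let $h$, $\bar\ell$ and $\bar z$ be the unconditional means. Then $g_u,h\in\mathcal F$. With $\varphi_u=\ell_u-\bar\ell$, we have $\max_U|g_u-h-\varphi_u|\le z_u+\bar z$.

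**The regret term.** Draw $x$ from the distribution $\pi$ of Proposition 4.4 for $h$. Averaging that proposition over $u$ gives
$$\mathbb E[f(x)-f(u)]=\mathbb E_\pi h-\mathbb E\,g_u(u)\le2dL^2\tau+cd\tau+\beta\bar z+\frac1{2\eta}\sum_up(u)\,\mathbb E_\pi\varphi_u^2 .\tag{9}$$

**The weight term.** Fix $x$. Let $P(y)$ be the probability of feedback $y$, and let $p_y$ be the posterior law of $u$. If $P(y)=0$, put $p_y=p$. Choose
$$e^{\psi(v,y)}=\sqrt{p_y(v)/q(v)+\epsilon^2}.$$
These tables lie in a box depending only on $q$ and $\epsilon$, which fixes $b$. Let
$$a_y=\sum_v\sqrt{p_y(v)q(v)}=1-\tfrac12\|\sqrt q-\sqrt{p_y}\|^2 .$$
Then $\sum_vq(v)e^{\psi(v,y)}\le1+\epsilon$ and $\sum_up_y(u)e^{-\psi(u,y)}\le a_y\le1$. Hence
$$\mathbb EW\le1+\epsilon-\tfrac12\sum_yP(y)\,\|\sqrt q-\sqrt{p_y}\|^2 .$$
Minimizing the last sum over all vectors in place of $\sqrt q$ bounds it below by
$$P(0)P(1)\,\|\sqrt{p_1}-\sqrt{p_0}\|^2=\sum_up(u)\Big(\sqrt{\ell_u(1-\bar\ell)}-\sqrt{\bar\ell(1-\ell_u)}\Big)^2\ge\sum_up(u)\,\varphi_u^2 ,$$
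where all functions are evaluated at $x$. The inequality holds because the squares of the two roots differ by $\varphi_u$, while the roots sum to at most $1$.

After division by $\eta$, this cancels the last term of (9). The term $\beta\bar z$ is cancelled by the corruption charge. The expected payoff is at most $2dL^2\tau+cd\tau+\epsilon/\eta\le\Delta$. ∎

### B.6 Proof of Theorem 4.6

Fix $u\in U$ and put
$$a_t=\mathbb E_{\pi_t}f_t-f_t(u)-\Delta-\beta z_t,\qquad W_t=W_t(u;X_t,y_t).$$
Condition on the past and on $(f_t,\ell_t)$. Given $X_t$, the bit $y_t$ is Bernoulli with mean $\ell_t(X_t)$. So (1) bounds the conditional mean of $W_t$ by $1-\eta a_t\le e^{-\eta a_t}$. Thus $\prod_{s\le t}W_se^{\eta a_s}$ is a nonnegative supermartingale.

The update rule gives $\prod_{s\le t}W_s=q_1(u)/q_{t+1}(u)\ge1/|U|$. By Ville's inequality and a union bound, with probability at least $1-\delta/2$, for all $t$ and $u$,
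$$\sum_{s\le t}\big(\mathbb E_{\pi_s}f_s-f_s(u)\big)\le T\Delta+\beta C_t+\frac{2\log|U|+\log(2/\delta)}\eta .$$
By the maximal Azuma inequality, with probability at least $1-\delta/2$, replacing $\mathbb E_{\pi_s}f_s$ by $f_s(X_s)$ costs $O(\sqrt{T\log(2/\delta)})$.

Finally, take any $x\in K$ and round each block of $(1-1/T)x$ to the net. The resulting $u\in U$ satisfies $f(u)\le f(x)+2/T$ for all $f\in\mathcal F$. Substituting $\tau$, $\eta$, $\beta$, $\Delta$ and $\log|U|\lesssim dL$ completes the proof. ∎

## C. Proofs for Section 5

### C.1 Proof of Theorem 5.1

The function $F_t=\frac15(\kappa f+2\sum_ip_{t,i}c_i+2)$ lies in $\mathcal F$ and is determined by the past. The feedback given to Algorithm 1 lies in $[0,1]$, and its mean function is within $z_t$ of $F_t$.

Apply Theorem 4.6 with confidence $\delta/2$. For a feasible comparator, the constraint terms of $F_t$ are nonpositive. Writing $\mathcal E_t=\sum_{s\le t}(f(X_s)-\mathrm{OPT})$, we get
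$$\kappa\,\mathcal E_t+2\sum_{s\le t}\sum_ip_{s,i}c_i(X_s)\lesssim R_t .$$

Let $\mathcal V_t=\max_{0\le i\le m}\sum_{s\le t}c_i(X_s)\ge0$. The weights $p_t$ have regret $O(\sqrt{T\log(m+1)})$ on the observed values $Y_{s,i}$. Apply the maximal Azuma inequality to each constraint and to their $p_s$-weighted average. With probability at least $1-\delta/2$, all these observed partial sums are within $C_t+O(\sqrt{T\log(2m/\delta)})$ of the nominal ones. Therefore
$$\kappa\,\mathcal E_t+2\mathcal V_t\lesssim R_t.\tag{10}$$

Let $\bar x$ be the average of $X_1,\dots,X_t$, let $v=\mathcal V_t/t$, and let $\check x$ be the point of Assumption 5.1. By convexity, $(\kappa\bar x+v\check x)/(\kappa+v)$ is feasible. Hence $\mathrm{OPT}\le f(\bar x)+v/\kappa$, which gives $\kappa\,\mathcal E_t\ge-\mathcal V_t$.

With (10), this yields $\mathcal V_t\lesssim R_t$ and $\mathcal E_t\lesssim R_t/\kappa$. The bound on $\sum_{s\le t}Y_{s,i}$ follows from the comparison of partial sums above. ∎

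### C.2 Proof of Corollary 5.2

Follow the algorithm in period $t$ as long as
$$\sum_{s<t}Y_{s,i}+1\le\kappa(T-t)\qquad\text{for all }i=1,\dots,m.$$
At the first failure, switch to $x^\circ$ for all remaining periods.

If no switch occurs, the test at $t=T$ shows that every total is nonpositive. Suppose the switch occurs at period $t$. Each sum so far is at most $\kappa(T-t+1)$, by the previous test or because $t=1$. The remaining $T-t+1$ periods each contribute at most $-\kappa$, so every total is again nonpositive.

Up to the switch, the run agrees with that of Theorem 5.1. On the event of that theorem, a failed test implies $\kappa(T-t)\lesssim R_T$. The remaining periods therefore add $O(R_T/\kappa)$ to the regret. ∎
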